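\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{re}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathsf K}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Cubic Poisson brackets for the Kowalevski gyrostat\\ and the Sokolov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubic Poisson bivector compatible with the Lie--Poisson one is constructed for the Kowalevski gyrostat with the Sokolov terms. Unlike the rational bivector of Grigorev and Tsiganov, it is regular at every value of the area integral. Cubic pencils are also obtained, after reduction by symmetry, for the $so(p,q)$ gyrostats of any dimension in any number $k\le q$ of fields.
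\end{abstract}

\section{Introduction}

A vector field $X$ is bi-Hamiltonian \cite{mag} if
\[
X=PdH=P'dH',\qquad [\![P,P]\!]=[\![P,P']\!]=[\![P',P']\!]=0,
\]
where $[\![.,.]\!]$ is the Schouten bracket. Integrals of motion can then be read off from the Casimir functions of the pencil $P'-\lambda P$. To describe all the motions in this way one needs a bivector $P'$ without singularities.

The aim of this paper is to find such a bivector for the Hamiltonian
\begin{equation}\label{ham}
H=\tfrac12\left(J_1^2+J_2^2+2J_3^2\right)-\rho J_3+ax_1+c\,(x_2J_3-x_3J_2)
\end{equation}
and for its multidimensional analogues. Here $P$ is the Lie--Poisson bivector on $e^*(3)$,
\begin{equation}\label{e3}
\{J_i,J_j\}=\varepsilon_{ijk}J_k,\qquad \{J_i,x_j\}=\varepsilon_{ijk}x_k,\qquad \{x_i,x_j\}=0,
\end{equation}
whose Casimir functions are $C_1=|x|^2$ and the area integral $C_2=(x,J)$. The function (\ref{ham}) describes the Kowalevski top \cite{kow} at $c=\rho=0$, the gyrostat of Komarov and Yehia \cite{kom,yeh} at $c=0$, and the Sokolov system \cite{sok} at $a=0$. Lax matrices and $so(p,q)$ generalizations are given in \cite{brs} for $c=0$ and in \cite{st} for arbitrary $c$.

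Marshall \cite{mar} found a linear pencil on a ten-dimensional extension of the phase space of the gyrostat in two fields. Its reduction to $e^*(3)$ is rational, see also Falqui \cite{fal}. Grigorev and Tsiganov \cite{gt} introduced the parameter $c$ into this pencil. By Dirac reduction they obtained for (\ref{ham}) a second bivector of the form $P'_1+C_2^{-1}P'_2$, which has a pole at $C_2=0$. The bivectors of \cite{ts08,ts10,ts11}, polynomial in momenta, have the opposite defect: they give pencils only at $C_2=0$.

More recently Tsiganov \cite{ts25} determined by computer algebra the Poisson bivectors with cubic entries that are invariant under the flow of the classical top. At $c=\rho=0$ our bivector on $e^*(3)$ lies in this class, so we claim no novelty for that case. For the Sokolov system and for the gyrostat in one field we know of no earlier polynomial pencil that contains $P$ and is valid for all $C_2$.

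We prove two results.
\begin{itemize}
\item[I.] The system (\ref{ham}) has an explicit cubic second Poisson bivector for all $a$, $c$ and $C_2$. At $\rho=0$ it is defined on $e^*(3)$. In general the momentum $\rho$ of the rotor is a seventh coordinate, which can be eliminated without changing the system on the physical level $|x|=1$.
\item[II.] For all $q\le p$ the $so(p,q)$ gyrostat with the Sokolov terms has three mutually compatible brackets on an extended phase space, two linear and one cubic. The Lie--Poisson bracket and the cubic bracket restrict, without denominators, to the gyrostat in any number $k\le q$ of fields. These brackets act on functions invariant under the symmetry group of the system.
\end{itemize}

The rest of this section contains a test for the Jacobi identity. Section 2 proves the first result by direct calculation and also treats the gyrostat on $so^*(4)$, for which no formula was given in \cite{gt}. Section 3, which is independent of Section 2, proves the second result.

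\subsection{A test for the Jacobi identity}

We write $X_f=Pdf$, so that $X_f(g)=\{g,f\}$, and put
\[
(X\wedge Y)(df,dg)=X(f)Y(g)-X(g)Y(f).
\]
Let $P'$ be any bivector, with bracket $\{.,.\}'$. The equation $[\![P,P']\!]=0$ says that the sum
\begin{equation}\label{cyc}
\sum_{\rm cycle}\Bigl(\{\{f,g\}',h\}+\{\{f,g\},h\}'\Bigr)
\end{equation}
vanishes. We need its value in three cases.
\begin{itemize}
\item If $P'=\psi P$, it equals $\sum_{\rm cycle}\{f,g\}\{\psi,h\}$.
\item If $\{f,g\}'=\omega(X_f,X_g)$ for a 2-form $\omega$, it equals $d\omega(X_f,X_g,X_h)$, because $[X_f,X_g]=-X_{\{f,g\}}$.
\item If $P'$ is the wedge product of two vector fields preserving $P$, it is zero.
\end{itemize}

\begin{prop}\label{test}
Let $P$ be a Poisson bivector and let $[\![P,P']\!]=0$. Suppose that on a dense set the differentials of the Casimir functions of all the bivectors $P'-\lambda P$ together span a subspace of codimension at most two. Then $P'$ is a Poisson bivector.
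\end{prop}

\pf The trivector $[\![P',P']\!]=[\![P'-\lambda P,P'-\lambda P]\!]$ does not depend on $\lambda$. The Jacobi sum of any bracket vanishes when one of its arguments is a Casimir function. Hence this trivector lies in the third exterior power of a space of dimension at most two, and so it is zero. \epf

\section{Cubic Poisson bivectors}

We treat two Poisson manifolds of generic rank four at once. Each carries a vector function $u$, a Casimir function $\nu$ and a vector field $D$.
\begin{itemize}
\item[(A)] The manifold $e^*(3)\times\mathbb R$ with coordinates $(J,x,\rho)$, where $\rho$ is a Casimir function, and
\[
u=ax+c\,x\times J,\qquad \nu=-c^2C_1,\qquad D=\sum_i x_i\frac{\partial}{\partial x_i}+\rho\frac{\partial}{\partial\rho}.
\]
\item[(B)] The manifold $so^*(4)\times\mathbb R^2$ with coordinates $(J,x,a,\rho)$, where $a$ and $\rho$ are Casimir functions. The last bracket in (\ref{e3}) is replaced by $\{x_i,x_j\}=\kappa^2\varepsilon_{ijk}J_k$, and
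\[
u=ax,\qquad \nu=\kappa^2a^2,\qquad D=a\frac{\partial}{\partial a}+\rho\frac{\partial}{\partial\rho}.
\]
\end{itemize}
In both cases $(u,J)$ is a Casimir function, $D$ preserves $P$, and
\begin{equation}\label{uu}
\begin{gathered}
\{J_i,u_j\}=\varepsilon_{ijk}u_k,\qquad \{u_i,u_j\}=\nu\,\varepsilon_{ijk}J_k,\\
DJ=0,\qquad Du=u,\qquad D\rho=\rho,\qquad D\nu=2\nu .
\end{gathered}
\end{equation}
In case (A) the passage from $x$ to $u$ is the Poisson map of \cite{kst}. The bracket $\{u_i,u_j\}$ follows from $\{x_i,w_j\}=x_ix_j-\delta_{ij}C_1$ and $\{w_i,w_j\}=-C_1\varepsilon_{ijk}J_k$, where $w=x\times J$.

\subsection{Kowalevski gyrostat in one field}

Consider the Hamiltonian
\[
H=T+V,\qquad T=\tfrac12\left(|J|^2+J_3^2\right),\qquad V=u_1-\rho J_3=DH .
\]
It is (\ref{ham}) in case (A) and the Kowalevski gyrostat on $so^*(4)$ in case (B). Put
\[
v=u_3+\rho J_1,\qquad b=J_2(J_1u_2-J_2u_1),
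\]
and let $G=G_0+G_1+G_2$, where
\[
G_0=\tfrac14\left(|J|^4+J_3^4\right),\qquad G_1=J_3^2V-b,\qquad
G_2=\tfrac12\left(V^2-v^2-(\nu+\rho^2)J_2^2\right).
\]
By (\ref{uu}) we have $DG_i=iG_i$.

\begin{prop}\label{main}
In both cases the bivector
\begin{equation}\label{pp}
P'=|J|^2P+\left(J_2X_{J_1}-J_1X_{J_2}\right)\wedge X_{J_3}+X_{J_2}\wedge X_v+X_H\wedge D
\end{equation}
is a Poisson bivector compatible with $P$. Its entries are polynomials, of degree at most three in $(J,x)$. The functions $H$ and $G$ are independent on generic symplectic leaves and are in involution for both brackets. Moreover,
\begin{equation}\label{len}
P'dC=(DC)X_H,\qquad P'dH=X_G,\qquad P'dG=2HX_G+2(G-H^2)X_H,
\end{equation}
where $C$ is any Casimir function of $P$.
\end{prop}

\pf The statement on the entries is clear from (\ref{pp}). Introduce the forms
\[
\theta=J_2dJ_1-J_1dJ_2,\qquad \omega=\theta\wedge dJ_3+dJ_2\wedge dv .
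\]
The two middle terms of (\ref{pp}) give the bracket $\omega(X_f,X_g)$. Therefore
\begin{equation}\label{pdg}
P'dg=P\bigl(Ndg+(Dg)\,dH\bigr)-\{g,H\}D,\qquad\mbox{where}\quad N\eta=|J|^2\eta+\iota_{P\eta}\,\omega .
\end{equation}
This proves the first relation in (\ref{len}).

\smallskip\textit{Compatibility.} We have $d\omega=-2\,dJ_1\wedge dJ_2\wedge dJ_3$, so the sum (\ref{cyc}) is
\[
\sum_{\rm cycle}\{f,g\}\{|J|^2,h\}-2\det\bigl(\{J,f\},\{J,g\},\{J,h\}\bigr).
\]
This is a 3-form on the tangent space of a four-dimensional leaf, evaluated on $X_f,X_g,X_h$. The three fields $X_{J_i}$ are generically independent, so it suffices to take two components of $J$ for $f$ and $g$. Let $f=J_1$ and $g=J_2$. Then $\{J,f\}\times\{J,g\}=J_3J$, and the two terms cancel, since each equals $2J_3(J,\{J,h\})$. The other pairs follow by cyclic permutation. Thus $[\![P,P']\!]=0$.

\smallskip\textit{The second relation.} From now on 1-forms are restricted to a generic leaf, on which $\rho$, $\nu$ and $(u,J)$ are constant. Along $X_H$ we have
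\begin{gather*}
\dot J_1=(\rho-J_3)J_2,\qquad \dot J_2=J_1J_3-v,\qquad \dot J_3=u_2,\\
\dot v=J_1u_2-J_2u_1+(\nu+\rho^2-\rho J_3)J_2 .
\end{gather*}
Substitute these into
\[
(N+V)dH=(|J|^2+V)dH+(J_2\dot J_1-J_1\dot J_2)\,dJ_3-\dot J_3\,\theta+\dot J_2\,dv-\dot v\,dJ_2 .
\]
The result is
\begin{align*}
&\bigl((|J|^2+u_1)J_1-u_2J_2-\rho v\bigr)dJ_1+\bigl(|J|^2+2u_1-\nu-\rho^2\bigr)J_2\,dJ_2\\
&\quad+\bigl(|J|^2J_3+J_3^3-\rho J_3^2+(2J_3-\rho)V+J_1u_3\bigr)dJ_3\\
&\quad+(|J|^2+V)\,du_1+(J_1J_3-v)\,du_3 .
\end{align*}
Coefficient by coefficient this is $dG+J_1\,d(u,J)$. Hence on the leaf
\begin{equation}\label{dG}
(N+V)dH=dG .
\end{equation}
By (\ref{pdg}) we get $P'dH=X_G$. Evaluating (\ref{dG}) on $X_H$ gives $\{G,H\}=0$. Also $\{G,H\}'=X_G(G)=0$.

\smallskip\textit{The third relation.} Denote the forms $\theta,dJ_3,dJ_2,dv$ by $\eta_1,\dots,\eta_4$ and put $p_{ij}=P(\eta_i,\eta_j)$. Then
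\begin{gather*}
p_{12}=-J_1^2-J_2^2,\qquad p_{34}=V,\qquad p_{13}=J_2J_3,\\
p_{24}=\rho J_2,\qquad p_{14}=-J_2u_2-J_1V,\qquad p_{23}=-J_1,
\end{gather*}
and $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=b$. The operator $W=N-|J|^2$ is a product of two skew-symmetric $4\times4$ matrices. By the Pfaffian form of the Cayley--Hamilton theorem, $W^2-(p_{12}+p_{34})W+b=0$. Equivalently,
\[
N^2=(2T+V)N-\sigma,\qquad \sigma=|J|^2(J_3^2+V)+b .
\]
Together with (\ref{dG}) this yields
\[
NdG=(2HN-\sigma)dH=2H\,dG-(2HV+\sigma)dH .
\]
Now $DG=2G-2G_0-G_1$ and $\sigma+2G_0+G_1=2T^2+2TV=2TH$. Consequently
\[
NdG+(DG)dH=2H\,dG+2(G-H^2)dH,
\]
which is the last relation in (\ref{len}).

\smallskip\textit{Independence.} The flow of $D$ preserves $P$, and the pullbacks of $H,G$ by this flow tend to $T,G_0$ as time tends to $-\infty$. The bivector $X_T\wedge X_{G_0}$ is a nonzero polynomial multiple of $X_{|J|^2}\wedge X_{J_3}$. So the polynomial bivector $X_H\wedge X_G$ is not identically zero.

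\smallskip\textit{The Jacobi identity.} Put
\begin{equation}\label{hl}
h(\lambda)=\lambda^2-2\lambda H+K,\qquad K=2(H^2-G).
\end{equation}
Relations (\ref{len}) give $P'dK=2KX_H$, and then
\[
(P'-\lambda P)\,dh(\lambda)=2h(\lambda)X_H .
\]
Since $P'd\rho=\rho X_H$, the function $h(\lambda)/\rho^2$ is a Casimir function of $P'-\lambda P$. So is every $D$-invariant Casimir function of $P$. In case (A) we take $C_1/\rho^2$ and $C_2/\rho$. In case (B) we take $a/\rho$ and the two Casimir functions of $so^*(4)$.

As $\lambda$ varies, the differentials of these functions generically span $\ker P$ together with $dH$ and $dG$. This space has codimension two, and Proposition \ref{test} applies. \epf

\subsection{Sokolov system}

We now return from case (A) to the six-dimensional space. Let $R$ be one of the functions
\[
R=0,\qquad R=\rho_0\,C_2,\qquad R=\rho_0\,|x|,\qquad\qquad \rho_0\in\mathbb R .
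\]

\begin{prop}\label{six}
Substitute $\rho=R$ and $D=\sum x_i\,\partial/\partial x_i$ into (\ref{pp}). For all $a$ and $c$ the result is a Poisson bivector compatible with (\ref{e3}). It is polynomial on $e^*(3)$ for the first two choices of $R$, and cubic for $R=0$. For the third choice it is polynomial in $J$ and analytic at $x\ne0$. In each case, at $x\neq0$,
\[
PdH=P'd\ln|x|,
\]
the function $C_2^2/C_1$ is a common Casimir function, and
\[
h_0=\frac1{C_1},\qquad h_1=-\frac{2H}{C_1},\qquad h_2=\frac{K}{C_1}
\]
form a Lenard chain:
\[
Pdh_0=0,\qquad P'dh_0=Pdh_1,\qquad P'dh_1=Pdh_2,\qquad P'dh_2=0 .
\]
\end{prop}

\pf Since $DR=R$, we have $Pd(\rho-R)=0$ and $P'd(\rho-R)=(\rho-R)X_H$. Hence $\rho=R$ is a Poisson submanifold for the whole pencil. By (\ref{len}), $P'dC_1=2C_1X_H$ and $P'dC_2=C_2X_H$. It follows that $h(\lambda)/C_1$ is a Casimir function of $P'-\lambda P$, and expansion in $\lambda$ gives the chain. \epf

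The Hamiltonian (\ref{ham}) is half of the one used in \cite{gt}. At $c=\rho=0$ the chain produces the Kowalevski integral, because
\[
8G-4H^2+4a^2C_1=(J_1^2-J_2^2-2ax_1)^2+(2J_1J_2-2ax_2)^2 .
\]

\begin{re}\rm
A level $\rho=\mathrm{const}\neq0$ is not a Poisson submanifold for $P'$. This is why the gyrostatic momentum is taken to be a Casimir function rather than a number. For $R=\rho_0|x|$ the flow on $|x|=1$ is exactly that of (\ref{ham}) with $\rho=\rho_0$, for every value of $C_2$.
\end{re}

\section{Nets of Poisson bivectors}

In higher dimensions we combine the linear $r$-matrix brackets with the cubic bracket of Li--Parmentier and Oevel--Ragnisco \cite{lp,or}. The combination is suggested by the known correspondence between Poisson structures on spaces of Lax matrices and those on the surface containing the spectral curves \cite{bea,hh}. All the properties that we use are proved below.

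\subsection{Brackets on matrix Laurent polynomials}

Let $\mathcal W$ be the space of real $n\times n$ Laurent polynomials $L=\sum L_i\xi^i$, and put $\la A,B\ra=-\frac12\tr AB$. A covector is a formal series $A=\sum_{i\in\mathbb Z}A_i\xi^{-i-1}$, acting by
\[
\Res\la A,\delta L\ra=\sum_i\la A_i,\delta L_i\ra .
\]
The subscripts $+$ and $-$ denote the parts of a series with nonnegative and negative powers of $\xi$.

Fix a number $\gamma$ and a polynomial $\varphi(\xi)$ of degree at most four. The operator
\[
\Theta A=\varphi A-\gamma LAL
\]
is symmetric and commutes with $[L,\,.\,]$. Define
\begin{equation}\label{delta}
\delta_AL=\Theta\bigl([L,A]_+\bigr)-[L,(\Theta A)_+]=[L,(\Theta A)_-]-\Theta\bigl([L,A]_-\bigr)
\end{equation}
and
\[
\pi(\tilde A,A)=\Res\la\tilde A,\delta_AL\ra,\qquad \{g,f\}=\pi(dg,df).
\]
The powers of $\xi$ are bounded below in the first expression (\ref{delta}) and above in the second, with bounds independent of $A$. So $\delta_AL\in\mathcal W$, and it depends on finitely many coefficients of $A$.

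\begin{prop}\label{jac}
The form $\pi$ is skew-symmetric. Its Jacobi sum at $L$ vanishes on any three covectors that satisfy $\Res[L,A]=0$.
\end{prop}

\pf Take a constant matrix $A$ and a point $s\ne0$. The evaluation $\la A,L(s)\ra$ has the differential $A\sum_i s^i\xi^{-i-1}$, for which (\ref{delta}) becomes
\begin{equation}\label{ev}
\delta L(\xi)=\frac{[L(\xi),\Theta_sA]-\Theta_\xi[L(s),A]}{\xi-s}.
\end{equation}
The subscript of $\Theta$ is the point at which $\varphi$ and $L$ are taken. Only finitely many coefficients of the covectors matter, so by interpolation we may compute with evaluations $f_i=\la A^i,L(s_i)\ra$ at distinct points.

Put $Y_i=[L(s_i),A^i]$, $Z_i=\Theta_{s_i}A^i$ and $s_{ij}=s_i-s_j$. Then
\[
\{f_i,f_j\}=-\frac{\la Y_i,Z_j\ra+\la Z_i,Y_j\ra}{s_{ij}},
\]
which is skew-symmetric. Write $M=L(s_1)$ and
\[
v_j(M)=[M,Z_j]-\varphi(s_1)Y_j+\gamma MY_jM,\qquad j=2,3,
\]
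so that $\{M,f_j\}=v_j(M)/s_{1j}$. In $\sum_{\rm cycle}\{\{f_1,f_2\},f_3\}$ the terms in which $M$ is differentiated add up to
\[
\frac{\la A^1,\,dv_2(v_3)-dv_3(v_2)\ra}{s_{12}s_{13}}.
\]
In $dv_2(v_3)-dv_3(v_2)$ the terms cubic in $M$ cancel, and the others give
\[
\Theta_{s_1}\bigl([Y_2,Z_3]+[Z_2,Y_3]\bigr)-\bigl[M,\,[Z_2,Z_3]+\gamma\varphi(s_1)[Y_2,Y_3]\bigr].
\]
Pairing with $A^1$ we obtain
\[
\la Z_1,[Y_2,Z_3]\ra+\la Z_1,[Z_2,Y_3]\ra+\la Y_1,[Z_2,Z_3]\ra+\gamma\varphi(s_1)\la Y_1,[Y_2,Y_3]\ra .
\]
The sum of the first three terms is cyclically symmetric, and $\sum_{\rm cycle}(s_{12}s_{13})^{-1}=0$. So the Jacobi sum equals $\gamma\,\varphi[s_1,s_2,s_3]\,\la Y_1,[Y_2,Y_3]\ra$, where $\varphi[s_1,s_2,s_3]$ is the second divided difference.

For arbitrary covectors $A^i(\xi)$, with $Y_i=[L,A^i]$, the Jacobi sum is therefore
\[
\gamma\Res_{\xi_1}\Res_{\xi_2}\Res_{\xi_3}\ \varphi[\xi_1,\xi_2,\xi_3]\,\bigl\la Y_1(\xi_1),[Y_2(\xi_2),Y_3(\xi_3)]\bigr\ra .
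\]
The divided difference has degree at most two, so each of its monomials omits one of the three variables. The expression thus vanishes when $\Res Y_i=0$ for all $i$. \epf

\subsection{Gyrostat on the extended phase space}

Let $1\le q\le p$ and $n=p+q$. Write $so(p,q)=\fk\oplus\fp$, where $\fk=so(p)\oplus so(q)$ is the Lie algebra of $\K=O(p)\times O(q)$ and $\fp$ consists of the matrices
\[
\widehat U=\begin{pmatrix}0&U\\U^T&0\end{pmatrix},\qquad U\in\mathrm{Mat}(p,q).
\]
Let $E$ be the $p\times q$ matrix with entries $\delta_{ij}$. The extended phase space $\N$ has coordinates
\[
J\in so(p),\qquad F\in\mathrm{Mat}(p,q),\qquad \rho,\varkappa\in so(q).
\]
The columns of $F$ are the fields, and $\varkappa$ generalizes the additional variable of \cite{mar,gt}. With $\zeta=\xi^2-c^2$ and $j=E^TJE$ we take the Lax matrix
\begin{equation}\label{lax}
L(\xi)=\begin{pmatrix}\xi J&B\\ B^T&-\xi j+\zeta(\xi^{-1}\rho+\xi\varkappa)\end{pmatrix},\qquad B=aE-cJE-\zeta F .
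\end{equation}
At $c=0$ and $\varkappa=0$ it is the matrix of \cite{brs}, up to normalization. Its coefficients
\[
L_1=\diag(J,\,\rho-j-c^2\varkappa),\qquad L_2=-\widehat F,\qquad L_3=\diag(0,\varkappa)
\]
also serve as coordinates on $\N$.

The Hamiltonian is $H=\frac12\Res\xi^{-3}\la L,L\ra$. At $\varkappa=0$ it equals
\begin{equation}\label{hpq}
H=\tfrac12\la J,J\ra+\tfrac12\la j-\rho,j-\rho\ra+a\tr E^TF-c\tr F^TJE+c^2\tr F^TF .
\end{equation}
Up to a Casimir function this is the deformed $so(p,q)$ top of \cite{st} with a gyrostatic term. Its symmetry group is
\[
\K_0=\{(g_1,g_2)\in\K:\ g_1E=Eg_2\}\simeq O(q)\times O(p-q),
\]
which acts by conjugation of $L$. The resulting action on $(J,F,\rho,\varkappa)$ does not depend on $a$ and $c$.

From now on
\[
\varphi=\alpha\zeta+\beta\zeta^2+\gamma a^2 .
\]
For a function $f$ on $\N$ with $df=\sum_{i=1}^3\la A_i,dL_i\ra$, where $A_1\in\fk$, $A_2\in\fp$ and $A_3\in so(q)$, put
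\begin{gather*}
\nabla f=\sum_{i=1}^3A_i\xi^{-i-1},\qquad m_f=\Res[L,\nabla f]=\diag(m_f',m_f''),\\
Y_f=\widehat{m_f'E}-m_f,\qquad
R_f=\Bigl(\gamma a[L,\nabla f]_++(\Theta\nabla f)_+\Bigr)\Big|_{\xi=c}.
\end{gather*}
We define a bracket on $\N$ by
\begin{equation}\label{net}
\{g,f\}=\pi(\nabla g,\nabla f)+\la Y_g,R_f\ra-\la Y_f,R_g\ra+\frac\gamma2\la L',[Y_f,Y_g]\ra .
\end{equation}
Here $L'=L_1+2cL_2+3c^2L_3+\diag(0,\rho)$; for $c\neq0$ this is $dL/d\xi$ at $\xi=c$.

The bivector (\ref{net}) has the form $\alpha P_0+\beta P_1+\gamma P_2$ and is polynomial in $a$ and $c$. In the coordinates, the entries of $P_0$ and $P_1$ have degree at most one, and those of $P_2$ have degree at most three. We denote the three brackets by $\{.,.\}_i$.

\begin{prop}\label{three}
For all real $a,c,\alpha,\beta,\gamma$ formula (\ref{net}) defines a Poisson bracket on $\K_0$-invariant functions on $\N$. On these functions $P_0$ is the Lie--Poisson bracket
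\begin{align}
\{g,f\}_0={}&\la J,[\Omega_f,\Omega_g]\ra+\tr F^T(\Omega_fU_g-\Omega_gU_f)\nonumber\\
&+\la\varkappa,U_f^TU_g-U_g^TU_f\ra-\la\rho,[r_f,r_g]\ra,\label{p0}
\end{align}
where $df=\la\Omega_f,dJ\ra+\tr U_f^TdF+\la r_f,d\rho\ra$ modulo $d\varkappa$. The spectral invariants $\chi(\mu,s)=\det(\mu-L(s))$ are in involution for all these brackets, and
\begin{equation}\label{chi}
\{g,\chi(\mu,s)\}=2\gamma\,\chi(\mu,s)\,\{g,H\}_0\qquad\mbox{whenever}\quad\varphi(s)=\gamma\mu^2 .
\end{equation}
\end{prop}

\pf For fixed invariant functions every assertion is a polynomial identity in $a$ and $c$. We may therefore assume that $ac\neq0$.

\smallskip\textit{Step 1: a finite-dimensional space.} We call $L$, or a covector $A$, twisted if its coefficients $L_i$, or $A_i$, lie in $\fk$ for odd $i$ and in $\fp$ for even $i$. A twisted $L$ satisfies $L(-\xi)=L(\xi)^T$. If $L$ and $A$ are twisted, so is $\delta_AL$, because $so(p,q)$ is closed under $(A,B,C)\mapsto ABC+CBA$.

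Let $\V$ consist of the twisted $L=\sum_{i=-1}^3L_i\xi^i$ with $L_{-1},L_3\in so(q)$. Call a covector admissible at $L\in\V$ if it is twisted and $\Res[L,A]=0$. For a twisted $A$ the last condition means that $A$ annihilates $[\fk,L]$.

We claim that $\delta_AL\in\V$ for admissible $A$. We have
\begin{equation}\label{y}
[L,A]_-=\xi^{-2}y+O(\xi^{-3}),\qquad y\in\fp,
\end{equation}
and the second expression in (\ref{delta}) gives $\delta_AL=\gamma L[L,A]_-L+O(\xi^2)$. The coefficient of $\xi^4$ is $\gamma L_3yL_3=0$. Every term in the coefficient of $\xi^3$ begins or ends with $L_3$, so this coefficient lies in $so(q)$.

The same reasoning applies at $\xi=0$ to the first expression in (\ref{delta}), since the constant term of $[L,A]_+$ lies in $\fp$. The coefficient of $\xi^{-2}$ vanishes, and every term in the coefficient of $\xi^{-1}$ begins or ends with $L_{-1}$. This proves the claim, and also shows that
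\begin{equation}\label{ends}
L_3=0\ \Rightarrow\ \delta_AL_3=0,\qquad\qquad L_{-1}=0\ \Rightarrow\ \delta_AL_{-1}=0 .
\end{equation}

Extend the $\K$-invariant functions on $\V$ to $\mathcal W$ by orthogonal projection. Their differentials on $\V$ are admissible. By the claim and Proposition \ref{jac} these functions form a Poisson algebra. By the claim and skew-symmetry, their bracket can be computed with any admissible covectors that represent their differentials on $\V$.

\smallskip\textit{Step 2: restriction to $\N$.} Put $\E=\binom{E}{1}$ and $M=L(c)$. Formula (\ref{lax}) identifies $\N$ with the affine subspace
\[
\{L\in\V:\ M\E=a\E\}.
\]
The column space $I$ of $\E$ is isotropic for the form $\tau=\diag(1_p,-1_q)$. The operator $M$ acts as $a$ on $I$ and as $-a$ on $\mathbb R^n/I^\perp$. On the Euclidean space $I^\perp/I$ it is skew-symmetric. Hence $\ker(M-a)=I$.

The stabilizer of $I$ in $\K$ is $\K_0$. So an element of $\K$ that takes a point of $\N$ into $\N$ belongs to $\K_0$, and the same holds infinitesimally. Thus $\K\times_{\K_0}\N\to\V$ is a closed embedding, with image $\K\N$. Since $\K$ is compact, each $\K_0$-invariant function on $\N$ extends to a $\K$-invariant function on $\V$.

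Let $A$ be the differential of such an extension at $L\in\N$. Let $y_c,z_c\in so(p,q)$ be the values at $\xi=c$ of the polynomials $[L,A]_+$ and $(\Theta A)_+$. Since $\varphi(c)=\gamma a^2$,
\[
\delta_AL(c)\,\E=-(M-a)(\gamma ay_c+z_c)\E .
\]
For every $U$ we have $\widehat U\E=\diag(UE^T-EU^T,0)\,\E+\E\,U^TE$. So the right-hand side equals $(M-a)z\E=[M,z]\E$ for some $z\in\fk$, and $\delta_AL-[L,z]$ is tangent to $\N$.

Hamiltonian fields of invariant functions are therefore tangent to $\K\N$. The Poisson bracket of Step 1 descends to the $\K_0$-invariant functions on $\N$.

\smallskip\textit{Step 3: the formula.} For an $n\times q$ matrix $v$ put $v^\dagger=v^T\tau$. The differential of the invariant extension of $f$ differs from $\nabla f$ by a functional on $\V$ that vanishes whenever $\delta L(c)\E=0$. Such a functional has the form
\[
\la A,\delta L(c)\ra,\qquad A=\E v^\dagger-v\E^\dagger .
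\]
We represent it by the twisted covector $\ell_f$, the half-sum of the evaluations with $A$ at $c$ and with $A^T$ at $-c$. Then $\nabla f+\ell_f$ is admissible.

Put $w=(M+a)v$. From $M\E=a\E$ and $\E^\dagger M=-a\E^\dagger$ we get
\[
\E^\dagger w=0,\qquad Y:=[M,A]=\E w^\dagger-w\E^\dagger,\qquad \Theta_cA=\gamma aY .
\]
Admissibility says that the $\fk$-component of $Y$ is $-m_f$. Together with $Y\E=0$ this gives $Y=Y_f$. Mark the corresponding objects for $g$ with a tilde. The first expression in (\ref{delta}) yields
\[
\pi(\ell_g,\nabla f)=\la\tilde A,\delta_{\nabla f}L(c)\ra=\la Y_g,R_f\ra .
\]
With skew-symmetry this accounts for the second and third terms of (\ref{net}).

It remains to find $\pi(\ell_g,\ell_f)=\la\tilde A,\delta_{\ell_f}L(c)\ra$ from (\ref{ev}). The evaluation at $-c$ contributes a multiple of
\[
\la\tilde A,[M,\gamma aY^T]+\Theta_cY^T\ra=-\gamma a\la\tilde Y,Y^T\ra+\gamma a\la\tilde Y,Y^T\ra=0 .
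\]
For the evaluation at $c$ the limit $\xi\to c$ in (\ref{ev}) is
\[
\gamma L'Y(M+a)+\gamma(M-a)YL'-\varphi'(c)Y .
\]
Using $\E^\dagger\E=\E^\dagger w=\E^\dagger\tilde w=0$ we find
\[
\tr\tilde AY=0,\qquad Y(M+a)\tilde A=-\E w^\dagger\tilde w\E^\dagger=Y\tilde Y,\qquad \tilde A(M-a)Y=-\tilde YY .
\]
So the pairing of this limit with $\tilde A$ is $\gamma\la L',[Y,\tilde Y]\ra$. It enters with the factor $1/2$, and (\ref{net}) follows.

For $(\alpha,\beta,\gamma)=(1,0,0)$ we have $(\Theta\nabla f)_+=R_f=A_1$, and (\ref{net}) becomes
\[
\la L_3,[A_2,\tilde A_2]\ra-\la L_1+c^2L_3,[A_1,\tilde A_1]\ra+\la m_f,\tilde A_1\ra-\la m_g,A_1\ra .
\]
Here
\begin{gather*}
A_1=\diag(\Omega_f+Er_fE^T,r_f),\qquad A_2=\widehat U_f,\\
m_f'=[J,\Omega_f+Er_fE^T]+U_fF^T-FU_f^T .
\end{gather*}
The invariance of $f$ implies
\begin{equation}\label{inv}
E^Tm_f'E+m_f''=0,
\end{equation}
so $\la m_f,\tilde A_1\ra=\la m_f',\Omega_g\ra$. Substitution gives (\ref{p0}).

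\smallskip\textit{Step 4: spectral invariants.} Vector fields $[L,z]$ with $z\in\fk$ annihilate invariant functions, and we write $\equiv$ for equality modulo them. The differential of $H$ is represented by $\xi^{-3}L$, so its $P_0$-flow is
\begin{equation}\label{flow}
\dot L=-[L,(\zeta\xi^{-3}L)_+]\equiv-[L,\xi^2L_3+\xi L_2].
\end{equation}
Where $\chi\ne0$, we have on $\V$
\[
d\ln|\chi(\mu,s)|=\la A,dL(s)\ra,\qquad A=2L(s)\bigl(\mu^2-L(s)^2\bigr)^{-1}.
\]
The half-sum of the evaluations with $A$ at $s$ and with $A^T$ at $-s$ is admissible, because $[L(s),A]=0$. By (\ref{ev}) its vector field has Lax form, which proves involutivity.

If $\varphi(s)=\gamma\mu^2$, then $\Theta_sA=2\gamma L(s)$ and this field equals
\[
\gamma\left(\frac{[L,L(s)]}{\xi-s}+\frac{[L,L(-s)]}{\xi+s}\right)=-2\gamma\bigl[L,(\xi^2+s^2)L_3+\xi L_2+L_1\bigr].
\]
Comparison with (\ref{flow}) proves (\ref{chi}), which extends to the zeros of $\chi$ by continuity. \epf

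\begin{re}\rm
Let $p=3$, $q=2$, $a=1$ and $F=(x,y)$. Identify $J$ with a vector by $Jv=v\times J$, and identify $\rho,\varkappa$ with their $(1,2)$ entries. After the shift $x_2\to x_2+c\varkappa$,
\[
\la L,L\ra=\frac{\zeta^2\rho^2}{\xi^2}-2+\zeta\widetilde H_0+\zeta^2\widetilde H_1+\zeta^3\widetilde H_2,
\]
where $\widetilde H_0,\widetilde H_1,\widetilde H_2$ are the functions of the first Lenard chain in \cite{gt}. By (\ref{chi}), $\la L,L\ra$ is a Casimir function of $P_1-\zeta P_0$. So the linear part of our net generates that chain, and $P_2$ is a third bracket.
\end{re}

\subsection{Gyrostat in $k$ fields}

For $1\le k\le q$ let $\N_k\subset\N$ be the subspace on which $\varkappa=0$ and $F=(F',0)$ with $F'\in\mathrm{Mat}(p,k)$. It carries the bracket (\ref{p0}) and the Hamiltonian (\ref{hpq}), with symmetry group
\[
\K_k=O(k)\times O(q-k)\times O(p-q).
\]
Denote by $\Delta=\det F'^TF'$ the Gram determinant of the fields.

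\begin{prop}\label{fields}
For all real $a,c$ the bracket $P_2$ induces a bivector on $\N_k$ whose entries are polynomials of degree at most three. On $\K_k$-invariant functions every combination $\alpha P_0+\gamma P_2$ is a Poisson bracket. Where $\Delta\neq0$,
\[
\{g,H\}_0=\{g,\tfrac12\ln\Delta\}_2
\]
for all invariant $g$, and $\chi(\mu,s)/\Delta$ is a Casimir function of
\[
(\mu^2-a^2)P_0+(s^2-c^2)P_2 .
\]
The same is true on the subspace $\rho=0$.
\end{prop}

\pf We put $\beta=0$. The bivector constructed below is polynomial in $a$ and $c$, so we may again assume $ac\ne0$. Write $C=L_2$.

\smallskip\textit{Restriction.} Let $L_3=0$ and let $A$ be admissible. By (\ref{delta}), (\ref{y}) and (\ref{ends}),
\begin{equation}\label{rank}
\delta_AL_3=0,\qquad \delta_AC=\gamma\,CyC .
\end{equation}
Hence $\delta F$ has the form $FQF$ and is tangent to the manifold of matrices of the same rank as $F$. The pencil therefore restricts to $\K_0$-invariant functions on the submanifold of $\N$ where $\varkappa=0$ and $\operatorname{rank}F=k$. These are the same as $\K_k$-invariant functions on the part $\Delta\neq0$ of $\N_k$. By (\ref{ends}) the pencil restricts further to $\rho=0$.

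\smallskip\textit{Polynomiality.} Extend such a function $f$ locally to a $\K_0$-invariant function of $L_1,L_2$, and write $U_f=(U',U'')$. The transversal derivative $U''$ does not enter (\ref{p0}) on $\N_k$. We show that it can be eliminated from $P_2$ without division.

The matrix $A_2=\widehat U_f$ is absent from $[L,\nabla f]_+=[C,A_1]$. It enters $m_f$ as $[C,A_2]$, and it enters $(L\,\nabla f\,L)_+$ as
\[
\xi\,CA_2C+L_1A_2C+CA_2L_1 .
\]
The matrix $\tilde A_2$ of $g$ enters $\pi(\nabla g,\nabla f)$ only through $\la\tilde A_2,\delta_{\nabla f}C\ra$. For $P_2$ the second expression in (\ref{delta}) gives
\[
\delta_{\nabla f}C=C[L_0,A_1]C+CL_1(A_2C)-(CA_2)L_1C+Cm_fL_1+L_1m_fC .
\]
By cyclicity of the trace, (\ref{net}) thus contains $A_2$ and $\tilde A_2$ only in the products $CA_2$, $C\tilde A_2$ and their transposes.

On $\N_k$ the product $CA_2=-\diag(FU_f^T,F^TU_f)$ contains $U''$ only in the block $F'^TU''$. The upper right $k\times(q-k)$ block of (\ref{inv}) expresses $F'^TU''$ bilinearly through the coordinates and the derivatives of $f$ along $\N_k$. After this substitution the entries of $P_2$ are polynomials of degree at most three. The Jacobi identity extends to $\Delta=0$ by continuity.

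\smallskip\textit{The second Hamiltonian.} Extend $\Delta$ to $\V$ as the $k$-th elementary symmetric function of the eigenvalues of $F^TF$. At a point of rank $k$ the differential of $\frac12\ln\Delta$ is $A=-\xi^{-3}C^+$, where $C^+$ is the pseudoinverse of the symmetric matrix $C$. Since $[C,C^+]=0$ and $CC^+C=C$, this covector is admissible, and
\[
[L,A]_+=0,\qquad (\Theta A)_+\in\gamma\xi C+\fk .
\]
So $\delta_AL\equiv-\gamma[L,\xi C]$, which is $\gamma$ times the field (\ref{flow}). In other words $\{g,\Delta\}=2\gamma\Delta\{g,H\}_0$. Comparing this with (\ref{chi}) at $\alpha=\mu^2-a^2$ and $\gamma=s^2-c^2$ gives the Casimir functions. \epf

For $\beta\ne0$ the second formula in (\ref{rank}) acquires the term $-\beta y$, and the argument that the rank is preserved breaks down when $k<q$. At this point \cite{fal,gt} use Dirac reduction, which produces the denominator $C_2$. The cubic bracket needs no such step.

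For $(p,q,k)=(3,2,1)$ the group $\K_k$ is finite, so the Jacobi identity holds for all functions. This is a second proof that (\ref{ham}) admits a cubic pencil on $e^*(3)\times\mathbb R$.

For $(p,q,k)=(3,2,2)$ we obtain the two-field gyrostat of Sokolov and Tsiganov. Here the symmetry group is one-dimensional and rotates the Gram matrix of the fields. Its generic orbits are not tangent to the symplectic leaves, so the passage to invariants keeps all three degrees of freedom.

\section{Conclusion}

The pole at zero area integral in the known bi-Hamiltonian description of the Sokolov system and of the Kowalevski gyrostat can be avoided. Formula (\ref{pp}) gives a polynomial second bivector, and its Lenard chain produces the quartic integral. Cubic pencils exist in every dimension and for every number of fields $k\le q$. Their Casimir functions, together with the Gram determinant, give all the spectral invariants of the Lax matrix.

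Our results have the following limits. We have not obtained a polynomial pencil on all of $e^*(3)$ with a constant $\rho\neq0$. On $so^*(4)$ the strength of the field, like $\rho$, is used as an additional coordinate. In Section 3 the Jacobi identity is established for invariant functions only, and the completeness of the spectral invariants for general $p,q,k$ is not discussed.

\end{document}
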